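# Poisson statistics for rational points on hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Birch's theorem, the rational points on a smooth hypersurface of large dimension are equidistributed among its real points. We study them at the scale of their mean spacing. For a smooth, everywhere locally soluble hypersurface of degree $d\ge3$ in $\mathbb P^n$ with $n\ge(2k)^{24d}$, we show that the number of rational points in a random ball of this size has the first $k$ moments of a Poisson variable, once a set of centres of vanishing measure is removed. The proof applies the circle method to a whole tuple of nearby points, in coordinates adapted to their denominators.

## 1. Introduction

The large-scale distribution of rational points on hypersurfaces in many variables has been known for sixty years. Let $F\in\mathbb Z[x_0,\dots,x_n]$ be a nonsingular form of degree $d\ge 3$, and suppose that the hypersurface $X\subset\mathbb P^n$ it defines has points over every completion of $\mathbb Q$. The height of a rational point is the sup norm of a primitive integer vector representing it. For $n\ge(d-1)2^d$, Birch [2] proved that the number $N(B)$ of points of height at most $B$ satisfies
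$$N(B)\sim c_XB^{n+1-d},\qquad c_X>0.$$
These points equidistribute with respect to a probability measure $\omega$ on $X(\mathbb R)$ with positive density; see Peyre [12, §5]. Their mean spacing is therefore of order $1/T$, where
$$T=B^{(n+1-d)/(n-1)}.$$

We ask what the points look like at that scale. Fix a Riemannian metric on $X(\mathbb R)$ and a number $\lambda>0$. For $\zeta\in X(\mathbb R)$, let $Z_B(\zeta)$ count the rational points of height at most $B$ in the ball centred at $\zeta$ of $\omega$-measure $\lambda/N(B)$. If the rational points behaved like independent samples from $\omega$, the law of $Z_B$ would tend to the Poisson law of mean $\lambda$.

For projective space this model is wrong. Hall [10] found the gap distribution of the Farey fractions, and Boca and Zaharescu [3] found their correlations. Marklof [11] treated all dimensions, and Aggarwal, Ghosh and Marklof [1] have recently taken this further. The limits in [11] and [1] are described by random lattices. Homogeneous dynamics also gives a metric theory of approximation on quadrics [9]. For the different question of magnifying around a fixed rational point, see the survey [13]. Random behaviour has been conjectured by Bourgain, Sarnak and Rudnick [4] for integer points on two-dimensional spheres.

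In degree at least three there is no transitive group action to exploit. We know of no published result that determines even the pair correlation at this scale for a smooth hypersurface of degree at least three and dimension at least two. We prove that the random model is correct to any prescribed order once the dimension is large.

**Theorem 1.1.** *Let $k\ge2$ and $n\ge(2k)^{24d}$. There are sets $E_B\subset X(\mathbb R)$ with $\omega(E_B)\to0$ such that, for $1\le j\le k$,*
$$\lim_{B\to\infty}\int_{X(\mathbb R)\setminus E_B}Z_B(Z_B-1)\cdots(Z_B-j+1)\,d\omega=\lambda^j.$$

The exceptional sets have no effect on the limiting distribution, and we obtain the following.

**Theorem 1.2.** *Under the same hypotheses,*
$$\limsup_{B\to\infty}\sum_{a\ge0}\Big|\omega\{Z_B=a\}-e^{-\lambda}\frac{\lambda^a}{a!}\Big|\le\frac{2(2\lambda)^k}{k!}.$$

For fixed $d$ and $\lambda$, the best choice of $k$ makes this bound decay faster than any power of $n$, uniformly in $X$. The term $a=0$ describes the distance from a random real point to the nearest rational point of height at most $B$.

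We do not prove that the law of $Z_B$ converges for a fixed $X$, which would require every $k$ at once. VanderKam's theorem [16] on eigenvalue correlations of flat tori has a similar restriction on the order in terms of the dimension. Södergren [15] obtains a Poisson law for random lattices as the dimension grows.

Both theorems follow from a local statement about correlations. Put $f(\mathbf z)=F(1,\mathbf z)$ and write $\mathbf z=(\mathbf z',z_n)\in\mathbb R^n$. A *patch* is a closed box $\mathcal D\times I\subset(-1,1)^n$ on which $\partial_nf\neq0$, and such that $f(\xi,\cdot)$ has a zero $\phi(\xi)$ in the interior of $I$ for each $\xi\in\mathcal D$. By [2, 12] there is a constant $c>0$ such that the patch contains asymptotically
$$T^{n-1}\int_{\mathcal D}\rho(\xi)\,d\xi,\qquad \rho(\xi)=\frac{c}{|\partial_nf(\xi,\phi(\xi))|},\tag{1.1}$$
rational points of height at most $B$.

Fix $A\ge1$. For $\xi\in\mathcal D$, let $\mathcal P(\xi)$ be the set of rational zeros $\mathbf z$ of $f$ of height at most $B$ with $z_n\in I$ and $|\mathbf z'-\xi|\le A/T$. Given boxes $\mathcal A_1,\dots,\mathcal A_j\subset[-A,A]^{n-1}$, let $\mathcal R(\xi)$ count the $j$-tuples of distinct points $\mathbf z_i\in\mathcal P(\xi)$ with $T(\mathbf z_i'-\xi)\in\mathcal A_i$.

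**Theorem 1.3.** *Let $k\ge2$ and $n\ge(2k)^{24d}$. There is a set $E\subset\mathcal D$ of measure $O(T^{-1/(8kd^2)})$ such that, for all $j\le k$ and all boxes $\mathcal A_i$ as above,*
$$\lim_{B\to\infty}\int_{\mathcal D\setminus E}\mathcal R(\xi)\,d\xi=\prod_{i=1}^j\operatorname{vol}(\mathcal A_i)\int_{\mathcal D}\rho(\xi)^j\,d\xi.$$

### 1.1. The method of proof

A single window typically contains $O(1)$ solutions, so the circle method cannot count them. Instead we fix the denominators $q=(q_1,\dots,q_J)$ of a tuple of nearby points and let the window move. For each coordinate, the $J$ numerators then form an integer vector in a tube around the line $\mathbb Rq$. The tube is very thin, but for most $q$ it becomes a box with long sides in a suitable basis of $\mathbb Z^J$. Weyl differencing is efficient in that basis.

Differencing gives rational approximations to the numbers $\sum_i\alpha_iv_{1i}\cdots v_{di}$, where the $v_a$ are basis vectors. These combinations of the frequencies $\alpha_i$ have large coefficients. The central step, Lemma 5.3, recovers the $\alpha_i$ themselves with almost no loss. It uses the assumption $d\ge3$.

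The change of basis fails when the denominators nearly satisfy a small linear relation. Such $q$ are rare, but they could in principle carry clusters of points. We exclude this in Section 7, using a second differencing argument in degree $d-1$.

The differencing itself is that of Birch [2] and Davenport [8]. It was developed for forms expanded in several vector variables by Brandes [5], and for boxes with unequal sides by Schindler [14]. Treating successive degrees in turn is an idea we take from Browning and Heath-Brown [6].

## 2. Notation

We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance to the nearest integer, and $|\cdot|$ for the sup norm. Boldface vectors have $n$ or $n+1$ coordinates, and $\mathbb Z^n$ is identified with the sublattice $x_0=0$ of $\mathbb Z^{n+1}$. The letters $q,m,g,v,w,\alpha,\theta$ denote vectors with $J\le k+1$ coordinates. Unit vectors are written $\mathbf e_\nu$ and $e_i$ respectively.

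Let $\Phi$ be the symmetric $d$-linear integral form with $\Phi(\mathbf x,\dots,\mathbf x)=d!\,F(\mathbf x)$. We fix
$$M=(2k)^{4d},\qquad \sigma=\frac1{4k},\qquad \eta=M^{-3},\qquad R_0=T^{M^{-4}},\qquad R_1=T^{1/M},$$
and set $H=B/T$. Since $n\ge M^6$,
$$H^{n-1}=B^{d-2},\qquad H^{2dk}\le T^{M^{-5}}.\tag{2.1}$$
Throughout, $B$ is sufficiently large. Implied constants may depend on $F$, $k$, $A$ and the patch.

## 3. Geometric considerations

### 3.1. Definition of special vectors

We use the standard fact that an affine variety of dimension $s$, defined by boundedly many equations of bounded degree, has $O(P^s)$ integer points of size at most $P$. The bound is uniform in the coefficients.

Let $Y\subset(\mathbb A^n)^{d-1}$ be defined by
$$\Phi(\mathbf h_1,\dots,\mathbf h_{d-1},\mathbf e_\nu)=0\qquad(1\le\nu\le n).$$
For $\mathbf y\in\mathbb A^{n+1}$, let $Y_{\mathbf y}\subset(\mathbb A^n)^{d-2}$ be defined by the same equations with $\mathbf y$ in place of $\mathbf h_{d-1}$. We call $\mathbf y$ *special* if $Y_{\mathbf y}$ has codimension less than $M^2$.

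**Lemma 3.1.** *The variety $Y$ has codimension at least $n-1$. The special vectors lie on a variety of dimension at most $M^2+1$.*

*Proof.* The intersection of $Y$ with the diagonal is given by $\partial_\nu F(0,\mathbf h)=0$ for $1\le\nu\le n$. The further equation $\partial_0F(0,\mathbf h)=0$ cuts this down to the origin, so it has dimension at most $1$. As $Y$ is a cone, $\dim Y\le n(d-2)+1$.

The total space of the family $Y_{\mathbf y}$ is a cone whose section by $y_0=0$ is $Y$. It therefore has dimension at most $n(d-2)+2$. The second claim follows by comparing fibre dimensions. ∎

**Lemma 3.2.** *Uniformly for real $\mathbf y$ with $|\mathbf y|\ge1$ and for $0<\epsilon<1$,*
$$\operatorname{meas}\{\xi\in\mathcal D:|\mathbf y\cdot\nabla F(1,\xi,\phi(\xi))|\le\epsilon\}\ll\epsilon^{1/d^2}.$$

*Proof.* We may take $|\mathbf y|=1$. Since $F$ is nonsingular, $\mathbf y\cdot\nabla F$ is a nonzero form of degree $d-1$. It cuts out a divisor of degree $d(d-1)$ on $X$, so its order of vanishing on $X$ is everywhere at most $d(d-1)$.

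By compactness, finitely many neighbourhoods cover all pairs $(\mathbf y,\xi)$, and on each of them some directional derivative in $\xi$ of order at most $d(d-1)$ is bounded away from zero. Apply the one-dimensional sublevel set estimate in that direction. ∎

### 3.2. Definition of generic denominators

Let $q\in\mathbb Z^J$ with $T<q_i\le B$. Define a pair of dual norms on $\mathbb R^J$ by
$$|v|_q=\min\{\max(H|\tau|,|w|):v=\tau q+w\},\qquad t(m)=\sum_i|m_i|+\frac{|m\cdot q|}{H}.$$
Then $|e_i|_q\le1$, $|q|_q\le H$ and $|v|\ll T|v|_q$. The unit ball of $|\cdot|_q$ has volume $O(T)$.

By the theorems of Minkowski and Mahler [7, Chapters V and VIII], $\mathbb Z^J$ has a basis $m^{(1)},\dots,m^{(J)}$, with dual basis $g^{(1)},\dots,g^{(J)}$, with the following properties. The numbers $t_l=t(m^{(l)})$ are nondecreasing, $t_1$ is the least value of $t$ at a nonzero integer vector, and
$$t_1\cdots t_J\ll T,\qquad |g^{(l)}|_q\ll t_l^{-1}.\tag{3.1}$$
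Every $v$ satisfies
$$v=\sum_l(m^{(l)}\cdot v)\,g^{(l)},\qquad |m^{(l)}\cdot v|\le t_l|v|_q.\tag{3.2}$$

We call $q$ *generic* if $t_1>T^\sigma$. Subtuples of a generic tuple are generic, and its entries are distinct. For $J=1$, every $q$ is generic. Summing over the possible vectors $m^{(1)}$ gives, for $L\ge1$,
$$\#\{q:t_1\le L\}\ll B^JL^{J+1}T^{-1}.\tag{3.3}$$
In particular only $O(B^JT^{-1/2})$ tuples are not generic.

Suppose that $\mathbf z_1,\dots,\mathbf z_J\in[-1,1]^n$ lie within $O(1/T)$ of one another, and put $\mathbf x_i=q_i(1,\mathbf z_i)$. Each column $(x_{i\nu})_{i\le J}$ has $|\cdot|_q$-norm $O(H)$. We make the unimodular substitution
$$\mathbf u_l=\sum_im^{(l)}_i\mathbf x_i,\qquad \mathbf x_i=\sum_lg^{(l)}_i\mathbf u_l.$$
Then $|\mathbf u_l|\le U_l:=Ct_lH$ for a suitable constant $C\ge1$. The zeroth coordinate of $\mathbf u_l$ is determined by $q$, and sums over $\mathbf u_l$ always run over the other $n$ coordinates.

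We set
$$V=(TH^J)^n,\qquad \mathcal E=VT^{J-1-dJ}.$$
By (2.1) and (3.1),
$$\prod_lU_l^n\ll V,\qquad T^{1-n}\mathcal E=H^{dJ}B^{-J}.\tag{3.4}$$

A *product region* is a set defined by requiring, for each $1\le\nu\le n$, that $(u_{l\nu})_l$ lie in a given convex subset of $\prod_l[-U_l,U_l]$.

## 4. Preliminary lemmas

**Lemma 4.1.** *If $\|\beta z\|\le\epsilon<1/4$ for all integers $1\le z\le T$, then $\|\beta\|\ll\epsilon/T$.*

*Proof.* Induction on $z$ shows that $\|\beta z\|=z\|\beta\|$ throughout this range. ∎

The next lemma is Birch's form of Weyl's inequality, for boxes with unequal sides. Here the $U_l$ may be arbitrary.

**Lemma 4.2.** *Let $s\ge2$, and let $\Lambda$ be a symmetric $s$-linear form on $\mathbb Z^n$ with integer coefficients of size at most $A_0$. Suppose that the equations $\Lambda(\mathbf h_1,\dots,\mathbf h_{s-1},\mathbf e_\nu)=0$ define a variety of codimension at least $\kappa>0$. Let $\Theta$ be a real polynomial of degree at most $s$ in $\mathbf u_1,\dots,\mathbf u_J\in\mathbb Z^n$, whose part of degree $s$ is*
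$$\frac1{s!}\sum_{l_1,\dots,l_s}\beta_{l_1\dots l_s}\Lambda(\mathbf u_{l_1},\dots,\mathbf u_{l_s})$$
*with $\beta$ symmetric. Let $S$ be the sum of $e(\Theta)$ over a product region. Let $2\le P\le\min U_l$ and put $K=(A_0P^{s-1})^{J^s}$. Then either*
$$S\ll P^{-\kappa/2^{s-1}}(\log\max U_l)^n\prod_lU_l^n,$$
*or there is an integer $1\le r\ll K$ such that $\|r\beta_{l_1\dots l_s}\|\ll K/(U_{l_1}\cdots U_{l_s})$ for all $l_1,\dots,l_s$.*

*Proof.* Fix $l_1,\dots,l_s$, ordered so that $U_{l_s}$ is the largest of the $U_{l_a}$. Write $\beta$ for the corresponding coefficient, and put $\Lambda_\nu=\Lambda(\mathbf h_1,\dots,\mathbf h_{s-1},\mathbf e_\nu)$.

Apply Cauchy's inequality $s-1$ times, shifting $\mathbf u_{l_a}$ by $\mathbf h_a$ at the $a$-th step. The phase becomes linear, and the coefficient of $u_{l_s\nu}$ is $\beta\Lambda_\nu$. Intersections of translates of a product region retain the product structure, so the sum over $\mathbf u_{l_s}$ is a product of sums over intervals. Hence
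$$\Big(|S|\prod_lU_l^{-n}\Big)^{2^{s-1}}\ll\prod_{a<s}U_{l_a}^{-n}\sum_{|\mathbf h_a|\le2U_{l_a}}\ \prod_{\nu=1}^n\min\Big(1,\frac1{U_{l_s}\|\beta\Lambda_\nu\|}\Big).$$
By the box principle, as in [8, Chapter 13], the last sum is $O((\log\max U_l)^n\mathcal N)$. Here $\mathcal N$ counts the tuples with $|\mathbf h_a|<U_{l_a}$ and $\|\beta\Lambda_\nu\|<1/U_{l_s}$ for all $\nu$.

We now use Davenport's shrinking lemma [8, Lemma 12.6]. For a real symmetric $n\times n$ matrix $\Omega$, let $\mathcal N(L,\epsilon)$ count the integer vectors with $|\mathbf h|<L$ and $\|\Omega\mathbf h\|<\epsilon$. If $L\ge2$, $L\epsilon\le1$ and $0<\tau\le1$, the lemma states that
$$\mathcal N(L,\epsilon)\ll\tau^{-n}\mathcal N(\tau L,\tau\epsilon).$$
Applying this to each $\mathbf h_a$ in turn produces $\gg\mathcal N\prod_{a<s}(P/U_{l_a})^n$ tuples with
$$|\mathbf h_a|<P,\qquad \|\beta\Lambda_\nu\|<\frac{P^{s-1}}{U_{l_1}\cdots U_{l_s}}.$$

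If all the $\Lambda_\nu$ vanish on each of these tuples, there are $O(P^{n(s-1)-\kappa})$ of them, and the first alternative follows. Otherwise some nonzero $|\Lambda_\nu|\ll A_0P^{s-1}$ serves as a denominator for $\beta$. Take $r$ to be the product of these denominators over all $l_1,\dots,l_s$. ∎

For $\ell\ge1$, an integer $q_0$ divisible by $\ell$, and a reduced fraction $a/r$, let $\mathcal C(q_0,\ell;a/r)$ be the mean value of the periodic function
$$\mathbf x\longmapsto 1_{\ell\mid\mathbf x}\,e(aF(q_0,\mathbf x)/r)$$
on $\mathbb Z^n$. This equals $\ell^{-n}$ times a normalized complete sum to the modulus $r'=r/(r,\ell^d)$. Apply Lemma 4.2 with $U_1=r'$ and $P=(r')^{1/d}$. The second alternative is impossible for large $r'$, so Lemma 3.1 gives
$$\mathcal C(q_0,\ell;a/r)\ll\ell^{3d-n}r^{-3}.\tag{4.1}$$

## 5. Exponential sums: minor arcs

Fix $q$ as in Section 3.2. Let $\mathfrak M(Q)$ be the set of $\alpha\in(\mathbb R/\mathbb Z)^J$ of the form $a/r+\theta$, where $a\in\mathbb Z^J$, $1\le r\le Q$, and the numbers $\gamma_i=\theta_iq_i^d$ satisfy
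$$|\gamma_1+\dots+\gamma_J|\le Q,\qquad |\gamma_i|\le QT\quad(i\ge2).$$
The asymmetry reflects the fact that $f$ takes nearly equal values at nearby points. We have
$$\operatorname{meas}\mathfrak M(Q)\ll Q^{2J+1}T^{J-1-dJ}.\tag{5.1}$$

We consider sums over $(\mathbf u_l)_{l\ge l_0}$, where $l_0$ is $1$ or $2$. In the second case $\mathbf u_1$ is held fixed. Such a sum is *admissible* if it runs over a product region, subject to any congruence conditions modulo an integer $\ell\le T^{2kM^{-5}}$. It is *negligible* if its absolute value is at most $T^{-3dk}\prod_{l\ge l_0}U_l^n$.

**Proposition 5.1.** *Let $\Theta=\sum_i\alpha_iF(\mathbf x_i)$.*

*(i) If $t_1\ge T^\eta$ and $\alpha\notin\mathfrak M(R_0^{3d})$, every admissible sum of $e(\Theta)$ over $\mathbf u_1,\dots,\mathbf u_J$ is negligible.*

*(ii) Suppose that $t_1\le T^\eta$ and $t_2\ge T^{\sigma/2}$. Fix a vector $\mathbf u_1=\mathbf y$ that is not special, with $|\mathbf y|\le U_1$. If $\alpha\notin\mathfrak M(R_1^{3d})$, the sum of $e(\Theta)$ over $|\mathbf u_l|\le U_l$, $l\ge2$, is negligible.*

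The proof rests on two lemmas.

### 5.1. Rational approximations

For a real symmetric $d$-linear form $\Psi$ on $\mathbb R^J$, put
$$\beta_{l_1\dots l_d}=\Psi(g^{(l_1)},\dots,g^{(l_d)}),\qquad \Theta_\Psi=\frac1{d!}\sum_{l_1,\dots,l_d}\beta_{l_1\dots l_d}\Phi(\mathbf u_{l_1},\dots,\mathbf u_{l_d}).$$
The phase $\sum_i\alpha_iF(\mathbf x_i)$ corresponds to
$$\Psi_\alpha(v_1,\dots,v_d)=\sum_i\alpha_iv_{1i}\cdots v_{di}.$$

**Lemma 5.2.** *Suppose that $t_{l_0}\ge T^\eta$ and that some admissible sum of $e(\Theta_\Psi)$ is not negligible. Then there is an integer $1\le r\le R_0^{1/2}$ such that*
$$\|r\beta_{l_1\dots l_d}\|\le \frac{R_0^{1/2}}{U_{l_1}\cdots U_{l_d}}\qquad(l_1,\dots,l_d\ge l_0).$$
*In particular, if $l_0=1$, then $\|r\Psi(v_1,\dots,v_d)\|\le R_0\prod_a|v_a|_q$ for all $v_a\in\mathbb Z^J$.*

*Proof.* Apply Lemma 4.2 to each class modulo $\ell$, with $s=d$, $\kappa=n-1$ and $P=T^{M^{-5}}$. The first alternative would make the sum negligible, since $M/2^d>3dk$. In the second, passing to a class has multiplied the coefficients by $\ell^d$ and divided the ranges by $\ell$. The claim follows because $K\ell^d\le R_0^{1/3}$. The last statement follows from (3.2) and $U_l\ge t_l$. ∎

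**Lemma 5.3.** *Let $\Gamma$ be the lattice spanned by the $g^{(l)}$ with $l\ge l_0$. Suppose that $R\ge R_0$ and $t_{l_0}\ge R^{2d}$. If $l_0=2$, suppose also that $t_1^3\le R$. Assume that for some integer $1\le r\le R$,*
$$\|r\Psi_\alpha(v_1,\dots,v_d)\|\le R\prod_{a=1}^d|v_a|_q\qquad(v_1\in\mathbb Z^J,\ v_2,\dots,v_d\in\Gamma).\tag{5.2}$$
*Then $\alpha\in\mathfrak M(R^{3d})$.*

*Proof.* Note that $R^{2d}\ll T$, by (3.1).

We first show that a single coordinate of a short vector in $\Gamma$ can be prescribed. Precisely, there is an integer $1\le b\le R$ such that, for every $i$ and every integer $1\le z\le T$, some $v(i,z)\in\Gamma$ satisfies
$$v(i,z)_i=bz,\qquad \Big|v(i,z)-\frac{bz}{q_i}\,q\Big|\le R,\qquad |v(i,z)|_q\le R.\tag{5.3}$$
Let $v^0$ be an integer vector nearest to $(z/q_i)q$, so that $v^0_i=z$ and $|v^0|_q\le H$. If $l_0=1$, take $b=1$ and $v(i,z)=v^0$.

If $l_0=2$, then $\Gamma$ consists of the integer vectors orthogonal to $m=m^{(1)}$. Since $t(m)<T/H$, there are two nonzero entries $m_h,m_{h'}$. Put $b=|m_hm_{h'}|$, label the two indices so that $h\ne i$, and take
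$$v(i,z)=bv^0-\frac{b}{m_h}(m\cdot v^0)\,e_h.$$
Since $|m\cdot v^0|\le t_1H$ and $2t_1^2H\le R$, this vector satisfies (5.3).

Next we isolate $\alpha_i$. In (5.2) take $v_1=e_i$, $v_a=v(i,z_a)$ for $2\le a\le d-1$, and $v_d=g^{(l)}$ with $l\ge l_0$. This gives
$$\|rb^{d-2}\alpha_ig^{(l)}_iz_2\cdots z_{d-1}\|\ll R^{d-1}/t_l=o(1).$$
Apply Lemma 4.1 to each $z_a$ in turn, and then use (3.2). We obtain
$$\|rb^{d-2}\alpha_iv_i\|\ll R^{d-1}T^{2-d}|v|_q\qquad(v\in\Gamma).$$
For $v=v(i,z)$ the right side is $O(R^dT^{2-d})$, which is $o(1)$ because $d\ge3$. One more application of Lemma 4.1 shows that, with $r'=rb^{d-1}\le R^d$,
$$\alpha\in\frac1{r'}\mathbb Z^J+\theta,\qquad |r'\theta|\ll R^dT^{1-d}.\tag{5.4}$$
In particular $|\gamma_i|\ll R^dH^dT$.

It remains to bound $\sum_i\gamma_i$. Put $\Psi=r'\Psi_\theta$, fix $l_2,\dots,l_d\ge l_0$, and write $\epsilon=(t_{l_2}\cdots t_{l_d})^{-1}$. Move $v_1$ from $0$ to $q$ by unit steps, staying within $O(1)$ of the segment joining them, and follow the real number $\Psi(v_1,g^{(l_2)},\dots,g^{(l_d)})$.

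By (5.2) this number is always within $O(R^dH\epsilon)$ of an integer. By (5.4) and $|g^{(l)}|\ll T/t_l$, each step changes it by $O(R^d\epsilon)$. Both quantities are $o(1)$, so the nearest integer remains $0$. Hence
$$|\Psi(q,g^{(l_2)},\dots,g^{(l_d)})|\ll R^dH\epsilon.$$

Take $v=v(1,\lfloor T\rfloor)$. By (3.2) we get $|\Psi(q,v,\dots,v)|\ll R^{2d-1}H$. On the other hand, $v=\tau q+O(R)$ with $H^{-1}\ll\tau$ and $|v|\ll RT$. So (5.4) gives
$$\Psi(q,v,\dots,v)=\tau^{d-1}r'\sum_i\gamma_i+O(R^{2d-1}H).$$
Thus $|\sum_i\gamma_i|\ll R^{2d-1}H^d$. Since $H^d\le R$, the lemma follows. ∎

### 5.2. Proof of Proposition 5.1

Part (i) follows from Lemmas 5.2 and 5.3 with $R=R_0$.

For (ii), suppose that the sum is not negligible, and let $r$ be given by Lemma 5.2 with $l_0=2$. Let $\Theta_0$ consist of the terms of $\Theta$ in which no index $l_a$ equals $1$.

Divide the sum into classes modulo $r\,d!$ and into boxes with sides of order $U_l/R_0$. On each piece, $\Theta_0$ is congruent modulo $1$ to a constant plus a polynomial whose coefficients are bounded after rescaling the box to the unit cube. Partial summation therefore removes $e(\Theta_0)$ at the cost of a bounded factor. It follows that the sum of $e(\Theta-\Theta_0)$ over a sub-box of some piece is $\gg T^{-3dk}$ times the size of that piece.

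The polynomial $\Theta-\Theta_0$ has degree at most $d-1$ in the summation variables. Its top part has the shape required in Lemma 4.2, with $\Lambda=\Phi(\mathbf y,\cdot,\dots,\cdot)$. After we parametrize the class, its coefficients are $(r\,d!)^{d-1}\beta_{1l_2\dots l_d}$ and the ranges have order $U_l/(R_0r)$.

Apply Lemma 4.2 with
$$s=d-1,\qquad\kappa=M^2,\qquad P=T^{M^{-3/2}},\qquad A_0\ll T^\eta H\le P.$$
The first alternative fails, because $M^{1/2}/2^{d-2}>3dk$. The second supplies an integer $r_1\ll K$, where $K\ll P^{d(2k)^{d-1}}$.

Put $r'=r_1(r\,d!)^{d-1}$. Combining the two sets of approximations, we find that $r'\le R_1^{1/2}$ and
$$\|r'\beta_{l_1\dots l_d}\|\le\frac{R_1^{1/2}}{t_{l_1}\cdots t_{l_d}}\qquad(l_1\ge1,\ l_2,\dots,l_d\ge2).$$
Here we have used $KR_0^{2d}t_1\le R_1^{1/3}$. By (3.2), condition (5.2) holds with $R=R_1$. Since $t_1^3\le R_1$ and $t_2\ge R_1^{2d}$, Lemma 5.3 completes the proof. ∎

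## 6. The circle method

The height of a rational point in $(-1,1)^n$ is its denominator. Let $\mathcal P^*(\xi)$ consist of the points of $\mathcal P(\xi)$ with denominator greater than $T$. A tuple of such points is *generic* if its vector of denominators is. Let $\mathcal G(\xi)$ count the generic $J$-tuples in $\mathcal P^*(\xi)$ with $T(\mathbf z_i'-\xi)\in\mathcal A_i$.

**Proposition 6.1.** *For $J\le k+1$,*
$$\lim_{B\to\infty}\int_{\mathcal D}\mathcal G(\xi)\,d\xi=\prod_{i=1}^J\operatorname{vol}(\mathcal A_i)\int_{\mathcal D}\rho(\xi)^J\,d\xi.$$

### 6.1. Division into major and minor arcs

Define a weight $W=W'W''$ by
$$W'=T^{n-1}\operatorname{meas}\{\xi\in\mathcal D:T(\mathbf z_i'-\xi)\in\mathcal A_i\text{ for all }i\},$$
$$W''=\psi(z_{1n})\prod_{i\ge2}\chi\big(T(z_{in}-z_{1n})\big).$$
Here $\psi$ and $\chi$ are fixed smooth bump functions whose superlevel sets are intervals. We take $\psi$ supported in the interior of $I$ and equal to $1$ near $\phi(\mathcal D)$. We take $\chi$ equal to $1$ on a sufficiently large interval about $0$.

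On tuples of zeros of $f$ with $W'\ne0$, the factor $W''$ is then the indicator of the condition that all $z_{in}$ lie in $I$. Hence
$$\int_{\mathcal D}\mathcal G=T^{1-n}\sum_{q\text{ generic}}\mathcal N(q),\tag{6.1}$$
where $\mathcal N(q)$ is the sum of $W$ over tuples of primitive zeros $\mathbf x_i=q_i(1,\mathbf z_i)$ of $F$.

The weight $W'$ is a product over $\nu<n$ of bounded functions of $(z_{i\nu})_i$. Each is $T$ times the length of an intersection of intervals, and so has convex superlevel sets. Thus $W$ is an integral of indicator functions of product regions against a measure of bounded mass.

Fix a generic $q$. We detect primitivity by the sums $\sum_{\ell_i\mid\mathbf x_i}\mu(\ell_i)$, and put $D=T^{M^{-5}}$. If $\ell_i>D$, there are $O((B/D)^n)$ choices for $\mathbf x_i$, and then $O(H^n)$ for each of the other vectors. Since each $\ell_i$ divides $q_i$, such terms contribute $O(VT^{-3dk})$ in total.

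For $\ell_i\mid q_i$ with all $\ell_i\le D$, we must evaluate the integral over $(\mathbb R/\mathbb Z)^J$ of
$$S(\alpha)=\sum_{\ell_i\mid\mathbf x_i}W\,e\Big(\sum_i\alpha_iF(\mathbf x_i)\Big).$$
Take $Q=T^{M^{-2}}$. By Proposition 5.1(i), the complement of $\mathfrak M(Q)$ contributes $O(VT^{-3dk})$, which is $O(\mathcal E/T)$. Major arcs with distinct centres are disjoint, because $|\theta|\ll QT^{1-d}$ on each of them.

### 6.2. The major arcs: the singular integral and singular series

Let $\alpha=a/r+\theta$ lie on a major arc. The smooth part of the phase is $\sum_i\gamma_if(\mathbf z_i)$. Its derivative when the $\nu$-th column moves in the direction $v=\tau q+w$ is
$$\sum_i\gamma_i\,\partial_\nu f(\mathbf z_i)\Big(\tau+\frac{w_i}{q_i}\Big)\ll Q(|\tau|+|w|).$$
Here we have used $\mathbf z_i=\mathbf z_1+O(1/T)$, $|\sum\gamma_i|\le Q$ and $\gamma_i\ll QT$. In the coordinates $\mathbf u_l$ the gradient is therefore $O(QT^{-\sigma})$.

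Since also $U_l\ge T^\sigma$, we may replace the sum over each class modulo $r\ell_1\cdots\ell_J$ by an integral. This gives
$$S(\alpha)=\prod_iq_i^n\,\mathcal C(q_i,\ell_i;a_i/r)\int We\Big(\sum_i\gamma_if(\mathbf z_i)\Big)d\mathbf z_1\cdots d\mathbf z_J+O(VQ^2D^JT^{-\sigma}).$$
By (5.1), the error term integrates to $O(\mathcal ET^{-\sigma/2})$.

For the singular integral, fix the $\mathbf z_i'$ with $W'\neq0$. Write $z_{1n}=s_1$ and $z_{in}=s_1+s_i/T$ for $i\ge2$. Put $\gamma_1^*=\sum_i\gamma_i$ and $\gamma_i^*=\gamma_i/T$ for $i\ge2$. The two Jacobians cancel, the arc becomes $|\gamma^*|\le Q$, and the phase becomes $\gamma^*\cdot\Xi(s)$, where
$$\Xi_1=f(\mathbf z_1),\qquad \Xi_i=T\big(f(\mathbf z_i)-f(\mathbf z_1)\big)\quad(i\ge2).$$

The map $\Xi$ is triangular, and its derivatives are bounded uniformly in $T$. Its diagonal derivatives are the numbers $\partial_nf(\mathbf z_i)$, which are bounded away from zero. So the image of $W''\,ds$ under $\Xi$ has a smooth density with bounded support and uniformly bounded derivatives. Fourier inversion gives
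$$\int_{|\gamma^*|\le Q}\int W''e(\gamma^*\cdot\Xi(s))\,ds\,d\gamma^*=\prod_i|\partial_nf(\mathbf z_i',\phi(\mathbf z_i'))|^{-1}+O(Q^{-1}).$$
Integrating this against $W'$ yields $T^{(n-1)(1-J)}(\mathfrak J+O(Q^{-1}))$, where
$$\mathfrak J=\prod_i\operatorname{vol}(\mathcal A_i)\int_{\mathcal D}|\partial_nf(\xi,\phi(\xi))|^{-J}d\xi.$$

For the singular series, define
$$\mathfrak S(q_0)=\sum_{\ell\mid q_0}\mu(\ell)\sum_{\beta\in\mathbb Q/\mathbb Z}\mathcal C(q_0,\ell;\beta).$$
This is bounded, by (4.1). A point of $(\mathbb Q/\mathbb Z)^J$ of order greater than $Q$ has a coordinate of order greater than $Q^{1/J}$. So (4.1) lets us complete the sums over $a/r$ and over the $\ell_i$, with an error $O(Q^{-1/J})$.

Recalling that $d\theta=\prod_iq_i^{-d}\,d\gamma$, we conclude that
$$\mathcal N(q)=T^{(n-1)(1-J)}\,\mathfrak J\prod_iq_i^{n-d}\mathfrak S(q_i)+O(\mathcal ET^{-2\eta}).$$

### 6.3. Proof of Proposition 6.1

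Insert the last formula into (6.1). By (2.1) and (3.4), the error terms contribute $O(T^{-\eta})$. By (3.3), the sum of the main terms may be extended to all $q$ at a cost of $O(T^{-1/2})$. Thus
$$\int_{\mathcal D}\mathcal G=c_B^J\,\mathfrak J+o(1),\qquad c_B=T^{1-n}\sum_{T<q_0\le B}q_0^{n-d}\mathfrak S(q_0).$$
When $J=1$, (1.1) shows that the left side tends to $\operatorname{vol}(\mathcal A_1)\int_{\mathcal D}\rho$. Hence $c_B\to c$, and the proposition follows for every $J$. ∎

## 7. Proof of the main theorem

Let $G_j(\xi)$ be the number of generic $j$-tuples in $\mathcal P^*(\xi)$. For $j\le k$, let $D_j(\xi)$ count the $(j+1)$-tuples of distinct points of $\mathcal P^*(\xi)$ that are not generic, but whose first $j$ entries form a generic tuple. Then
$$G_j\cdot(\#\mathcal P^*-j)=G_{j+1}+D_j.\tag{7.1}$$

**Proposition 7.1.** *We may write $D_j=D_j'+D_j''$, with both terms nonnegative integers, so that*
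$$\int_{\mathcal D}D_j'\ll T^{-\sigma/2},\qquad D_j''\ll T^{3/M}G_j,$$
*and $D_j''$ vanishes outside a set of measure $O(T^{-1/(2d^2)})$.*

We deduce Theorem 1.3 first and prove the proposition afterwards.

### 7.1. The exceptional set

Let $E$ be the set of $\xi$ for which either $\mathcal P(\xi)\ne\mathcal P^*(\xi)$, or $D_j(\xi)>0$ for some $j\le k$. The first condition holds on a set of measure $O(N(T)T^{1-n})=O(T^{2-d})$. So Proposition 7.1 gives $\operatorname{meas}E\ll T^{-\delta}$, with $\delta=1/(8kd^2)$.

Outside $E$, induction on $j$ shows that every tuple of at most $k$ distinct points is generic. Hence $\mathcal R=\mathcal G$ there. In view of Proposition 6.1, it suffices to show that $\int_EG_j\to0$ for $j\le k$.

By (7.1) and Propositions 6.1 and 7.1,
$$\int_{\mathcal D}G_j\cdot\#\mathcal P^*\ll T^{3/M}.$$
Split $E$ according to whether $\#\mathcal P^*\le L$ or not, where $L=T^{\delta/(2k)}$. Then
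$$\int_EG_j\ll L^kT^{-\delta}+L^{-1}T^{3/M}.$$
This tends to zero, since $M>48k^2d^2$. Theorem 1.3 follows. ∎

### 7.2. Control of the non-generic tuples

We now prove Proposition 7.1. Put $J=j+1$. For a tuple counted by $D_j$, write
$$m=m^{(1)},\qquad \mathbf y=\mathbf u_1=\sum_im_i\mathbf x_i.$$
The first $j$ denominators are generic, so $m_J\ne0$. Thus the last point is determined by $m$, $\mathbf y$ and the first $j$ points.

The vector $m_Jm^{(2)}-m^{(2)}_Jm$ is nonzero and has last entry zero. Its $t$-norm therefore exceeds $T^\sigma$, and so
$$2t_1t_2>T^\sigma.\tag{7.2}$$

Each tuple is counted for a set of $\xi$ of measure $O(T^{1-n})$. We distinguish four cases. The first three make up $D_j'$, and the last is $D_j''$.

*Case I: $T^\eta<t_1\le T^\sigma$.* For fixed $q$, we count all solutions of $F(\mathbf x_i)=0$ with $|\mathbf u_l|\le U_l$ by integrating the exponential sum over $\alpha$. We use the trivial bound on $\mathfrak M(R_0^{3d})$ and Proposition 5.1(i) elsewhere. By (5.1), there are $O(R_0^{3d(2J+1)}\mathcal E)$ solutions. By (3.3) and (3.4), this case contributes
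$$\ll T^{-1/2}H^{dJ}R_0^{3d(2J+1)}\ll T^{-\sigma/2}$$
to the integral of $D_j$.

*Case II: $t_1\le T^\eta$ and $\mathbf y$ is not special.* By (7.2), we have $t_2\ge T^{\sigma/2}$. We fix $\mathbf y$, argue as in Case I using Proposition 5.1(ii), and then sum over $\mathbf y$. This gives $O(R_1^{3d(2J+1)}\mathcal E)$ solutions for each $q$. The contribution is
$$\ll T^{(J+1)\eta-1}H^{dJ}R_1^{3d(2J+1)}\ll T^{-1/2}.$$

*Case III: $t_1\le T^\eta$ and $\mathbf y=0$.* Put $\tilde m=(m_1,\dots,m_j)$. The points are distinct, so $\tilde m$ has two nonzero entries $m_h,m_{h'}$. The first $j$ vectors satisfy
$$F(\mathbf x_1)=\dots=F(\mathbf x_j)=F\Big(\sum_{i\le j}m_i\mathbf x_i\Big)=0.\tag{7.3}$$

For the rest of this case we use the notation of Section 3.2 for the generic tuple $(q_1,\dots,q_j)$. We detect (7.3) with frequencies $(\alpha,\alpha_0)$. The resulting phase is $\Theta_\Psi$, where
$$\Psi(v_1,\dots,v_d)=\Psi_\alpha(v_1,\dots,v_d)+\alpha_0\prod_{a=1}^d(\tilde m\cdot v_a).$$
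By Lemma 5.2, the exponential sum is negligible outside the set $\mathfrak N$ of frequencies for which some $r\le R_0$ satisfies
$$\|r\Psi(v_1,\dots,v_d)\|\le R_0\prod_a|v_a|_q\qquad(v_a\in\mathbb Z^j).$$

Take $v_1=e_h$, $v_2=e_{h'}$ and $v_3=\dots=v_d=g^{(l)}$, with $l$ chosen so that $\tilde m\cdot g^{(l)}\ne0$. The term $\Psi_\alpha$ vanishes. Since $d\ge3$, we obtain $\|rN_0\alpha_0\|\ll R_0T^{-\sigma}$ for a fixed nonzero integer $N_0$. Thus $\alpha_0$ is confined to a set of measure $O(R_0^2T^{-\sigma})$.

If $(\alpha,\alpha_0)$ and $(\alpha',\alpha_0)$ both lie in $\mathfrak N$, then $\alpha-\alpha'$ satisfies (5.2) with $R=2R_0^2$. By Lemma 5.3, each fibre of $\mathfrak N$ lies in a translate of $\mathfrak M((2R_0^2)^{3d})$. Therefore (7.3) has
$$\ll R_0^{2+6d(2j+1)}T^{-\sigma}\mathcal E$$
solutions in our range. Summing over the $O(T^{2k\eta})$ vectors $m$ and over $q_1,\dots,q_j$, and using (3.4), gives a contribution $O(T^{-\sigma/2})$.

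*Case IV: $t_1\le T^\eta$ and $\mathbf y$ is special and nonzero.* By Lemma 3.1, the number of possible pairs $(m,\mathbf y)$ is
$$\ll T^{2k\eta}(T^\eta H)^{M^2+1}\ll T^{3/M}.$$
This gives $D_j''\ll T^{3/M}G_j$.

Suppose that such a tuple lies in $\mathcal P^*(\xi)$, and put $\mathbf z_0=(\xi,\phi(\xi))$. We have $f(\mathbf z_i)=f(\mathbf z_0)=0$ and $\mathbf z_i-\mathbf z_0\ll1/T$. Euler's identity and Taylor's theorem give
$$\mathbf x_i\cdot\nabla F(1,\mathbf z_0)=q_i\,(\mathbf z_i-\mathbf z_0)\cdot\nabla f(\mathbf z_0)\ll H/T.$$
Hence $\mathbf y\cdot\nabla F(1,\mathbf z_0)\ll T^{2\eta-1}$. We apply Lemma 3.2 to each possible $\mathbf y$. The support of $D_j''$ then has measure
$$\ll T^{3/M}\,T^{(2\eta-1)/d^2}\ll T^{-1/(2d^2)}.$$
This completes the proof of Proposition 7.1. ∎

## 8. Proofs of the remaining theorems

*Proof of Theorem 1.1.* Outside an $\omega$-null set, a point of $X(\mathbb R)$ has a unique coordinate of largest absolute value, and no partial derivative of $F$ vanishes there. So, given $\epsilon>0$, we can cover all but $\epsilon$ of the measure $\omega$ by finitely many patches that overlap in null sets. Each patch is taken with respect to some ordering of the coordinates.

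On a patch, (1.1) gives $c_X\,d\omega=\rho(\xi)\,d\xi$. Take the ball defining $Z_B$ at the point above $\xi$, project it to the first $n-1$ coordinates, and magnify it by $T$ about $\xi$. It converges, uniformly in $\xi$, to an ellipsoid of volume $\lambda/\rho(\xi)$ that depends continuously on $\xi$.

After subdividing the patches, we may therefore trap these magnified balls, for large $B$, between two fixed finite unions of boxes on each patch. We may arrange that both unions have volume $(1+O(\epsilon))\lambda/\rho(\xi)$ throughout the patch.

The number of tuples of distinct points is monotone in the window and additive in each $\mathcal A_i$. So Theorem 1.3 shows that, outside a set of measure at most $\epsilon+o(1)$, the $j$-th factorial moment of $Z_B$ is $(1+O(\epsilon))\lambda^j+o(1)$. Letting $\epsilon$ tend to zero sufficiently slowly proves the theorem. ∎

*Proof of Theorem 1.2.* Let $Z$ be a nonnegative integer-valued random variable, and let $S_j$ be the mean of $\binom Zj$. The Bonferroni inequalities state that $\operatorname{Prob}(Z\ge k)\le S_k$ and that, for $a<k$,
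$$\Big|\operatorname{Prob}(Z=a)-\sum_{j=a}^{k-1}(-1)^{j-a}\binom jaS_j\Big|\le\binom kaS_k.$$
These bounds sum to $2^kS_k$.

Apply them to a Poisson variable of mean $\lambda$, for which $S_j=\lambda^j/j!$. Apply them also to $Z_B$ conditioned on the complement of $E_B$, for which $S_j\to\lambda^j/j!$ when $j\le k$, by Theorem 1.1. Since $\omega(E_B)\to0$, the triangle inequality gives the result. ∎
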